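\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand\AAA{\mathcal{A}}
\newcommand\CCp{\mathcal{C}^{+}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\hX{\widehat{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Translations and the cone conjecture]{On translations and the cone conjecture for Enriques surfaces}
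\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the cone conjecture for Enriques surfaces, and of the finite generation of their automorphism groups, in every characteristic. The only automorphisms used are translations of genus one fibrations. The proof needs no Torelli theorem, no lifting, no bielliptic maps and no description of the $2$-congruence subgroup.
\end{abstract}

\maketitle

\section{Introduction}

According to a conjecture of Morrison \cite{Mo93} and Kawamata \cite{Ka97}, the effective nef cone $\Nef^e(X) := \Nef(X)\cap\Eff(X)$ of a Calabi--Yau variety $X$ is tiled by copies of one polyhedral cone.

\begin{conjecture}[Cone conjecture]
The group $\Aut(X)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$. That is, $\Nef^e(X)$ is the union of the translates $g^{\ast}\Pi$, $g\in\Aut(X)$, of a rational polyhedral cone $\Pi$, and the interiors of $\Pi$ and $g^{\ast}\Pi$ are disjoint whenever $g^{\ast}\neq\mathrm{id}$.
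\end{conjecture}

For complex surfaces this is known \cite{St85, Na85, Ka97, To10}. In odd characteristic it was proved for K3 surfaces by Lieblich--Maulik \cite{LM18} and for Enriques surfaces by Wang \cite{Wa19}. In this paper we give a simpler proof of Wang's theorem. The characteristic plays no role in it, so it also covers characteristic $2$, where the result is due to Brandhorst--Martin--Schnieders \cite{BMS26}.

\begin{theorem}\label{cone}
The cone conjecture holds for every Enriques surface over an algebraically closed field.
\end{theorem}

It follows that genus one fibrations and smooth rational curves fall into finitely many orbits (Corollary \ref{orbits}). We also obtain the following result, proved in \cite{Do84} over $\mathbb{C}$, in \cite{Wa19} in odd characteristic and in \cite{BMS26} in general.

\begin{theorem}\label{finiteness}
Every Enriques surface over an algebraically closed field has a finitely generated automorphism group.
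\end{theorem}

Both theorems come from one statement: the automorphisms of $X$ and the reflections in $(-2)$-curves generate a subgroup $G$ of finite index in the orthogonal group of $\Num(X)$. Dolgachev \cite{Do84} deduced this over $\mathbb{C}$ from the Torelli theorem. Wang \cite{Wa19} used the crystalline Torelli theorem when the K3-cover is supersingular, and a lifting to characteristic $0$ otherwise. The proof in \cite{BMS26}, which is the closest to ours, avoids periods. It relies on the theory of bielliptic maps onto quartic del Pezzo surfaces, which may be special or non-special and separable or inseparable, and on the class groups of the rational double points that these maps produce. It then quotes Coble's theorem on generators of the $2$-congruence subgroup (see \cite{Co19}, \cite[Theorem 2.10.1]{CD89} and \cite{Al18}) to show that $G$ contains this whole subgroup.

We prove only that the index is finite, and for this two direct arguments suffice. Call two $(-2)$-vectors \emph{twins} if their sum is twice a primitive isotropic vector.
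\begin{enumerate}
\item Up to reflections in $(-2)$-curves, the product of the reflections in two twins is induced by a translation of a genus one fibration (Proposition \ref{twins}). One computation handles all fibrations and all reducible fibers, multiple or not.
\item These products generate a subgroup of finite index (Proposition \ref{index}). This is checked by applying one reflection to thirteen vectors.
\end{enumerate}

Several of the ideas are borrowed. The action of translations on divisor classes is classical when all fibers are irreducible (see \cite{Gi80} and \cite[Section 2.4]{CD12}); for its relation to the affine Weyl groups of reducible fibers, see \cite{HL02}. Identifying an automorphism modulo reflections through a local computation in a discriminant group is the method of \cite[Proposition 3.3]{BMS26}, where it is applied to covering involutions. The five types of roots used in (2), and the idea of reducing all roots to them, go back to Coble's discriminant conditions for the ten nodes of a plane sextic \cite{Co19} (see also \cite[Section 3]{CD12}). The fundamental domain is obtained by Dirichlet's construction, as in \cite{St85, To10, Lo14}; we include the short proof that it can be taken polyhedral.

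Section \ref{sec2} collects standard facts on Enriques surfaces, genus one fibrations and root lattices. In Section \ref{sec3} we prove (1) and (2) and deduce Theorems \ref{finiteness} and \ref{cone}. The surface with non-finitely generated automorphism group in \cite[Section 4]{Wa19} is a separate construction, which we do not discuss.

\medskip\noindent{\bf Conventions.} The ground field $k$ is algebraically closed, of any characteristic. An Enriques surface is a smooth projective surface $X$ over $k$ with $K_X\equiv 0$ and $b_2(X)=10$. A \emph{root} in a lattice is a vector $b$ with $(b,b)=-2$, and its reflection is $r_b(x)=x+(x,b)b$. We put $\Lambda^{\vee}:=\Hom(\Lambda,\ZZ)$. A curve and its numerical class are denoted by the same letter.

\section{Preliminaries}\label{sec2}

Let $X$ be an Enriques surface. Then $\chi(\mathcal{O}_X)=1$, and $L:=\Num(X)$ is the even unimodular lattice of signature $(1,9)$ \cite[Chapter 1]{CDL25}. We may therefore choose coordinates in which
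\[
L=\Big\{(d;m_1,\dots,m_{10})\in\ZZ^{11}\ \Big|\ \sum m_i=3d\Big\},\qquad (x,x)=d^2-\sum m_i^2 .
\]
Inside a vector, exponents will indicate repeated entries. Let $\CCp\subset L_{\RR}$ be the convex cone formed by the open positive cone and the rational rays in its boundary, and let $O(L)^{+}$ be the group of isometries of $L$ preserving it. The root
\[ a:=(1;1,1,1,0^7) \]
and the nine roots $(0;0^{i-1},-1,1,0^{9-i})$ form the Coxeter diagram $E_{10}=T_{2,3,7}$. The reflections in the latter nine generate the group $\mathfrak{S}_{10}$ of permutations of the $m_i$.

\begin{theorem}[{Vinberg \cite{Vi75}; see \cite[Theorem 2.2]{Al18}}]\label{vinberg}
The reflections in these ten roots generate $O(L)^{+}$. Their chamber $D\subset\CCp$ is a rational simplicial cone and is a fundamental domain for $O(L)^{+}$ on $\CCp$.
\end{theorem}

By adjunction, an irreducible curve on $X$ is either a $(-2)$-curve or has its class in $\CCp$. So a class in $\CCp$ is nef as soon as it is non-negative on all $(-2)$-curves. We also have
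\begin{equation}\label{nefe}
\AAA:=\Nef^e(X)=\Nef(X)\cap\CCp .
\end{equation}
Indeed, $\CCp\subset\Eff(X)$ by Riemann--Roch. Conversely, let $x=\sum\lambda_iC_i$ be nef and isotropic, with curves $C_i$ and $\lambda_i>0$. Then $x$ lies in the radical of the span of the $C_i$. This radical is rational and totally isotropic, hence a rational line.

Let $W\subset O(L)^{+}$ be the group generated by the reflections in $(-2)$-curves.

\begin{lemma}\label{weyl}
{\rm (1)} The $W$-orbit of every $x\in L\cap\CCp$ contains a nef class.

{\rm (2)} If $x\in L_{\RR}$, $w\in W$, and both $x$ and $w(x)$ are nef, then $w(x)=x$.
\end{lemma}

\begin{proof}
For (1), take an element of the orbit of least degree with respect to an ample divisor. If it were negative on a $(-2)$-curve $C$, then $r_C$ would lower its degree. Assertion (2) is a case of the basic theorem on reflection groups \cite{Vi71}: if finitely many roots have pairwise non-negative products and are all positive on some vector, then the cone on which they are non-negative meets each orbit of their reflection group at most once. Apply this to the curves occurring in an expression for $w$.
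\end{proof}

We next recall genus one fibrations. These are morphisms $\varphi:X\to\PP^1$ whose generic fiber $E$ is a geometrically integral curve of arithmetic genus one over $K:=k(\PP^1)$.

\begin{proposition}[{\cite[Corollary 2.2.9]{CDL25}}]\label{pencil}
If $f\in L$ is primitive, nef and isotropic, then $2f$ is the class of the fibers of a genus one fibration.
\end{proposition}

\begin{lemma}\label{translation}
Let $\varphi$ be a genus one fibration and $B$ a divisor on $X$ of degree $0$ on $E$. There is $t\in\Aut(X)$ with $\varphi\circ t=\varphi$ such that, for every field extension $K'/K$ and every Cartier divisor $Z$ on $E_{K'}$,
\[ t_{\ast}Z\sim Z+(\deg Z)\,B|_{E_{K'}} . \]
\end{lemma}

\begin{proof}
The map $P\mapsto\mathcal{O}(P)$ identifies the smooth locus of $E$ with $\Pic^1_{E/K}$; over $\overline{K}$ this is the group law on an integral plane cubic. Tensoring with $\mathcal{O}_E(B)$ thus defines a birational self-map $t$ of $X$ over $\PP^1$, which is an automorphism because $K_X$ is nef. The formula may be checked over the algebraic closure of $K'$. There $Z$ is linearly equivalent to a combination of smooth points, and for a smooth point the formula is the definition of $t$.
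\end{proof}

The components $C_0,\dots,C_n$ of a reducible fiber $\varphi^{-1}(s)$ are $(-2)$-curves forming an extended Dynkin diagram of type $\widetilde{A}_n$, $\widetilde{D}_n$ or $\widetilde{E}_n$ \cite[Section 2.2]{CDL25}. They are a basis of a sublattice $\Lambda\subset L$. With a suitable numbering, $\Lambda=R\oplus\ZZ\delta$, where $\delta$ generates the radical, $R=\langle C_1,\dots,C_n\rangle$ is an irreducible root lattice, and $\delta-C_0$ is the highest root of $R$. Put
\[ \hX:=X\times_{\PP^1}\Spec\widehat{\mathcal{O}}_{\PP^1,s}. \]
This is a regular scheme with closed fiber $\varphi^{-1}(s)$.

\begin{lemma}\label{local}
Every $z\in\Lambda^{\vee}$ has the form $z(x)=(Z,x)$ for a divisor $Z$ on $\hX$.
\end{lemma}

\begin{proof}
Take a point $P\in C_i$ lying on no other component. Choose $u$ which, together with a local equation of $C_i$, generates the maximal ideal of $\mathcal{O}_{\hX,P}$. The prime divisor $Z_i$ with local equation $u$ at $P$ is not contained in the closed fiber, so it is finite over $\widehat{\mathcal{O}}_{\PP^1,s}$. A domain which is finite over a complete local ring is local. Hence $Z_i$ meets the closed fiber only at $P$, and the forms $(Z_i,-)$ are the basis of $\Lambda^{\vee}$ dual to $C_0,\dots,C_n$.
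\end{proof}

We end with some elementary group theory. Let $b,b'$ be roots whose sum $e$ is isotropic. Then $(b,e)=(b',e)=0$ and $r_b(b')=e+b$, so that
\begin{equation}\label{product}
r_br_{b'}(x)=x+(x,e)\,b+(x,b')\,e .
\end{equation}

\begin{lemma}\label{affine}
Let $\Lambda$ be as above and let $g$ be an isometry of $\Lambda$. Suppose that for each $z\in\Lambda^{\vee}$ there is $y\in\Lambda$ with $z\circ g-z=(y,-)$. Then $g$ lies in $W(\Lambda):=\langle r_{C_0},\dots,r_{C_n}\rangle$.
\end{lemma}

\begin{proof}
The hypothesis says that $g$ acts trivially on the cokernel of $\Lambda\to\Lambda^{\vee}$. Each $r_{C_i}$ does so too, so we may multiply $g$ by elements of $W(\Lambda)$.

The forms with $z(\delta)=0$ show that the isometry of $R\cong\Lambda/\ZZ\delta$ induced by $g$ is trivial on $R^{\vee}/R$. Such an isometry lies in the Weyl group $W(R)$, since $O(R)$ is the semidirect product of $W(R)$ and the group of diagram symmetries, and the latter acts faithfully on $R^{\vee}/R$ \cite[Chapter 4]{CS99}. So we may assume that $g(x)=x+\lambda(x)\delta$ with $\lambda\in\Lambda^{\vee}$. A form with $z(\delta)=1$ now gives $\lambda=(y,-)$, where we can take $y\in R$.

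The map $x\mapsto x+(y,x)\delta$ depends homomorphically on $y$, and for $y=C_i$ with $i\geq1$ it is $r_{\delta-C_i}r_{C_i}$ by \eqref{product}. This lies in $W(\Lambda)$, because $W(R)$ is transitive on the roots of $R$ and so carries $C_0$ to $\delta-C_i$.
\end{proof}

\begin{lemma}[a case of Dietzmann's lemma]\label{dietzmann}
Let $Q$ be a group generated by a finite set $S$ which is stable under conjugation and satisfies $s^2=1$ for all $s\in S$. Then $Q$ is finite.
\end{lemma}

\begin{proof}
A word in $S$ with a repeated letter can be shortened, by the identity $s\,u_1\cdots u_m\,s=(su_1s)\cdots(su_ms)$. So every element is a word of length at most $|S|$.
\end{proof}

\section{Finite index and the cone theorem}\label{sec3}

We keep $X$, $L$, $W$ and $\AAA$ as in Section \ref{sec2}.

\begin{notation}
(1) Let $\Aut(X)^{\ast}$ be the image of $\Aut(X)$ in $O(L)^{+}$. It permutes the $(-2)$-curves, so it normalizes $W$, and it meets $W$ trivially by Lemma \ref{weyl} (2). We put
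\[ G:=W\rtimes\Aut(X)^{\ast}\subset O(L)^{+}. \]

(2) Roots $b,b'\in L$ are \emph{twins} if $b+b'=2f$ with $f\in L$ primitive and isotropic. Let $\Gamma$ be the group generated by the products $r_br_{b'}$ for all twins $b,b'$. It is a normal subgroup of $O(L)^{+}$.
\end{notation}

\begin{proposition}\label{twins}
$\Gamma$ is contained in $G$.
\end{proposition}

\begin{proof}
Let $b,b'$ be twins, $F:=b+b'$ and $T:=r_br_{b'}$. To show that $T\in G$, we may change the signs of both roots and move them by an element of $W$. By Lemma \ref{weyl} (1) and Proposition \ref{pencil}, we may thus assume that $F$ is the fiber class of a genus one fibration. Let $B$ be a divisor of class $b$. Since $(b,F)=0$, Lemma \ref{translation} provides the translation $t$ by $B$. We show that
\[ g:=t^{\ast}\circ T \]
belongs to $W$. Let $V\subset L$ be the sublattice spanned by all components of fibers.

\medskip\emph{Step 1: $g$ acts trivially on $L/V$.} A divisor which is principal on the generic fiber has its class in $V$. So Lemma \ref{translation} and \eqref{product} give
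\[ t_{\ast}x\equiv x+(x,F)b\equiv T(x)\pmod V \]
for all $x\in L$. Now apply $t^{\ast}=t_{\ast}^{-1}$, which preserves $V$.

\medskip\emph{Step 2: $g$ acts on the lattice $\Lambda$ of each reducible fiber as an element of $W(\Lambda)$.} For $x\in\Lambda$, formula \eqref{product} reads $T(x)=x-(x,b)F$. Since $F\in\Lambda$, the isometry $g$ preserves $\Lambda$, and
\[ g(x)=t^{\ast}x-(x,b)F\qquad(x\in\Lambda). \]
Let $z\in\Lambda^{\vee}$, and represent it by a divisor $Z$ on $\hX$ as in Lemma \ref{local}. The degree of $Z$ on the generic fiber of $\hX$ is $z(F)$. By Lemma \ref{translation} there is a divisor $y\in\Lambda$, supported on the closed fiber, with
\[ t_{\ast}Z\sim Z+z(F)B+y\quad\text{on }\hX . \]
Therefore, for $x\in\Lambda$,
\[ z(g(x))=(t_{\ast}Z,x)-z(F)(b,x)=z(x)+(y,x), \]
and Lemma \ref{affine} applies.

\medskip\emph{Step 3: conclusion.} The reflection in a component of a reducible fiber is trivial on $L/V$ and fixes the components of all other fibers. Also $g(F)=F$, so $g$ fixes the irreducible fibers. By Steps 1 and 2 there is thus $w\in W$ such that $wg$ is the identity on both $V$ and $L/V$.

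For $x\in L$, the vector $u:=wg(x)-x$ then lies in $V\cap V^{\perp}$. It is isotropic and orthogonal to $F$, so $u\in\QQ F$. From $(x+u,x+u)=(x,x)$ we get $(x,u)=0$, and hence $u=0$ whenever $(x,F)\neq0$. Such $x$ span $L_{\QQ}$, so $wg=\mathrm{id}$.
\end{proof}

\begin{proposition}\label{index}
$\Gamma$ has finite index in $O(L)^{+}$.
\end{proposition}

\begin{proof}
Write $[b]$ for the image of $r_b$ in $Q:=O(L)^{+}/\Gamma$. Then $[b]=[-b]$, and $[b]=[b']$ for twins. Let $\Sigma$ be the finite set of roots obtained from
\[ (0;1,-1,0^8),\quad(1;1^3,0^7),\quad(2;1^6,0^4),\quad(3;2,1^7,0^2),\quad(4;3,1^9) \]
by permuting the $m_i$, and let $S:=\{[b]\mid b\in\Sigma\}$. By Theorem \ref{vinberg}, $S$ generates $Q$. By Lemma \ref{dietzmann}, it is enough to show that $S$ is stable under conjugation by $\mathfrak{S}_{10}$, which is clear, and by $r_a$. So we must check that $[r_a(b)]\in S$ for each $b\in\Sigma$.

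The reflection $r_a$ adds $c:=d-m_1-m_2-m_3$ to each of $d,m_1,m_2,m_3$. If $c=0$ or $b=a$, then $r_a(b)=\pm b$. Up to the group $\mathfrak{S}_3\times\mathfrak{S}_7$, which commutes with $r_a$, a root in $\Sigma$ is determined by $d$ and the unordered triple $m_1,m_2,m_3$. This leaves $2,2,3,4,2$ roots with $d=0,1,2,3,4$, respectively. Nine of these thirteen are sent into $\pm\Sigma$, since $r_a$ makes the exchanges
\begin{align*}
(0;1,0,0,-1,0^6)&\longleftrightarrow-(1;0,1,1,1,0^6),\\
(0;0,0,-1,1,0^6)&\longleftrightarrow(1;1,1,0,1,0^6),\\
(1;0,0,0,1^3,0^4)&\longleftrightarrow(2;1,1,1,1^3,0^4),\\
(2;1,0,0,1^5,0^2)&\longleftrightarrow(3;2,1,1,1^5,0^2),\\
(3;2,0,0,1^7)&\longleftrightarrow(4;3,1,1,1^7).
\end{align*}
For the other four, $r_a(b)$ has a twin in $\Sigma$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
b & r_a(b) & \text{twin of } r_a(b)\\ \hline
(2;0,0,0,1^6,0) & (4;2,2,2,1^6,0) & (2;0,0,0,1^6,0)\\
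(3;1,1,0,2,1^5,0) & (4;2,2,1,2,1^5,0) & (2;0,0,1,0,1^5,0)\\
(3;1,0,0,2,1^6) & (5;3,2,2,2,1^6) & (3;1,0,0,2,1^6)\\
(4;1,1,1,3,1^6) & (5;2,2,2,3,1^6) & (3;2,0,0,1,1^6)
\end{array}
\]
Indeed, half the sum of the last two entries is $(3;1^9,0)$ in the first two rows and $(4;2,1,1,2,1^6)$ in the last two, and both are primitive isotropic vectors of $L$.
\end{proof}

The two propositions together give the following.

\begin{theorem}\label{main}
The group $G=W\rtimes\Aut(X)^{\ast}$ has finite index in $O(L)^{+}$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{finiteness}]
By Theorems \ref{vinberg} and \ref{main}, $G$ has finite index in a finitely generated group. So $G$ and its quotient $\Aut(X)^{\ast}$ are finitely generated. It remains to recall that the kernel of $\Aut(X)\to\Aut(X)^{\ast}$ is finite \cite[Proposition 2.1]{DM19}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
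Choose an ample class $h\in L$ in the interior of a translate of the chamber $D$. Its stabilizer in $O(L)^{+}$ is trivial. By Theorems \ref{vinberg} and \ref{main}, a suitable finite sum $P$ of translates of $D$ satisfies $G\cdot P=\CCp$. Let $p_1,\dots,p_m\in L\cap\CCp$ generate the cone $P$, and consider the vectors
\[ \big((gp_1,h),\dots,(gp_m,h)\big)\in\ZZ_{\geq0}^m\qquad(g\in G). \]
By Dickson's lemma, a subset of $\ZZ_{\geq0}^m$ has only finitely many minimal elements for the componentwise order. So there are $g_1,\dots,g_r\in G$ such that, for every $x\in P$, the function $g\mapsto(gx,h)$ on $G$ attains its minimum at some $g_i$. Put
\[ P_i:=\{x\in P\mid(g_ix,h)\leq(g_jx,h)\text{ for all }j\},\qquad\Pi:=g_1P_1+\dots+g_rP_r . \]
Then $\Pi\subset\CCp$ is a rational polyhedral cone, and $G\cdot\Pi=\CCp$ because the $P_i$ cover $P$. The linear inequalities
\begin{equation}\label{dirichlet}
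(x,h)\leq(gx,h)\qquad(g\in G)
\end{equation}
hold on each $g_iP_i$, hence on $\Pi$. We claim that $\Pi$ is the required domain.

For a $(-2)$-curve $C$, inequality \eqref{dirichlet} with $g=r_C$ says that $(x,C)\geq0$. So $\Pi\subset\AAA$ by \eqref{nefe}. Next, write a given $x\in\AAA$ as $w\sigma(y)$ with $w\in W$, $\sigma\in\Aut(X)^{\ast}$ and $y\in\Pi$. Both $x$ and $\sigma(y)$ are nef, so $x=\sigma(y)$ by Lemma \ref{weyl} (2). Thus $\Aut(X)^{\ast}\cdot\Pi=\AAA$.

Finally, let $\sigma\in\Aut(X)^{\ast}$ be non-trivial and let $x\in\Pi\cap\sigma\Pi$. Applying \eqref{dirichlet} to $x$ and to $\sigma^{-1}x$ gives $(x,h-\sigma h)=0$. As $\sigma h\neq h$, the intersection $\Pi\cap\sigma\Pi$ lies in a hyperplane, so the interiors are disjoint.
\end{proof}

\begin{corollary}\label{orbits}
$\Aut(X)$ has finitely many orbits on the genus one fibrations of $X$, and on the smooth rational curves of $X$.
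\end{corollary}

\begin{proof}
A fibration is determined by the ray of its fiber class, which can be moved into $\Pi$. An isotropic ray is extremal in $\CCp$, so it is then one of the finitely many edges of $\Pi$.

For a smooth rational curve $C$ and an ample class $h$, the class $x=2h+(h,C)C$ lies in $\AAA$ and is orthogonal to no irreducible curve other than $C$. Move $x$ into $\Pi$. The image of $C$ is then the only irreducible curve orthogonal to the smallest face of $\Pi$ containing the image of $x$, and $\Pi$ has finitely many faces.
\end{proof}

\end{document}
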